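\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Go}{\mathcal{G}^{(0)}}
\newcommand{\Spec}{\mathrm{Sp}}

\title[Hermitian groupoids and weak containment]{Hermitian groupoids, weak containment\\ and the arcsine series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Austad and Ortega that a quasi-Hermitian twisted groupoid has the weak containment property. The proof expands the powers of a self-adjoint function $f$ in powers of $\sin f$ and applies the Cauchy--Schwarz inequality. It needs neither $L^p$-operator algebras nor interpolation of operators.
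\end{abstract}

\maketitle

\section{Introduction}

Since Gelfand's proof of Wiener's lemma, it has been a basic problem of harmonic analysis to compare the spectrum of a function in a convolution algebra with its spectrum as an operator on Hilbert space. The two can agree for all functions only if the algebra is Hermitian, meaning that its self-adjoint elements have real spectrum.

For a locally compact group $G$ this is a strong restriction on $L^1(G)$; we refer to \cite{Palma,Palmer} for the history. Samei and Wiersma \cite{SaWi} showed that it forces $G$ to be amenable. In fact they only need $G$ to be quasi-Hermitian, that is, they only test self-adjoint elements of $C_c(G)$. Austad and Ortega \cite[Theorem 3.11]{AuOr} extended this to a second-countable locally compact groupoid $\G$ with a Haar system and a $2$-cocycle $\sigma$: if $\G$ is $\sigma$-quasi-Hermitian, then the $C^*$-envelope of $L^1(\G,\sigma)$ is $C^*_r(\G,\sigma)$, and so $C^*(\G,\sigma)=C^*_r(\G,\sigma)$. Recently Omland \cite{Om} proved by elementary means that discrete Hermitian groups are FC-hypercentral, and hence amenable. His argument is specific to discrete groups and requires elements of infinite support, so it does not cover the quasi-Hermitian case.

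The proofs in \cite{SaWi} and \cite{AuOr} take the same route. One constructs a scale of Banach $*$-algebras from the regular representations on $L^p$ and its dual. The Riesz--Thorin theorem and an injectivity argument place these algebras between $L^1$ and $C^*_r$. A theory of spectral interpolation triples then identifies their spectral radii, and finally one lets $p\to1$.

The purpose of this note is to prove the theorem of Austad and Ortega without any intermediate algebra, using instead the identity
\[
f^n=\bigl(\arcsin(\sin f)\bigr)^n .
\]
The idea of recovering an element from its sine by the arcsine series is borrowed from the proof by Bonsall and Crabb \cite{BoCr} of Sinclair's theorem \cite{Sin} on elements with real numerical range. There $\|\sin f\|\leq 1$, and the series converges in the Banach algebra itself. Here only the spectral radius of $\sin f$ is under control, so we sum the series in $C^*_r(\G,\sigma)$ and estimate its terms on the support of a power of $f$. Applying Cauchy--Schwarz on that support goes back to work of Hulanicki \cite{Hul}. From \cite{SaWi,AuOr} we keep the last step, in which the growth rate of the support is raised to an exponent that tends to zero.

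Section \ref{sec:prelims} fixes notation and recalls the standard facts that we use. Section \ref{sec:main} contains the whole proof: a volume bound, a computation of the spectral radius, and the deduction of the theorem. Second countability is not needed.

\section{Preliminaries}\label{sec:prelims}

\subsection{Banach $*$-algebras and their envelopes}

Let $\A$ be a Banach $*$-algebra. We write $\Spec_\A(a)$ for the spectrum of $a\in\A$, taken in the unitization if $\A$ has no unit, and $r_\A(a)=\lim_n\|a^n\|^{1/n}$ for the spectral radius. The sine series defines an element $\sin a\in\A$, and $\Spec_\A(\sin a)=\sin(\Spec_\A(a))$ by the spectral mapping theorem. We call $\A$ \emph{Hermitian} if $\Spec_\A(a)\subseteq\R$ whenever $a=a^*$.

Homomorphisms do not increase the spectral radius. Hence every $*$-representation $\rho$ of $\A$ on a Hilbert space satisfies
\begin{equation}\label{eq:rep}
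\|\rho(a)\|^2=\|\rho(a^*a)\|\leq r_\A(a^*a)\leq\|a\|^2 ,\qquad a\in\A.
\end{equation}
The \emph{$C^*$-envelope} $C^*(\A)$ is the Hausdorff completion of $\A$ in the seminorm $a\mapsto\sup_\rho\|\rho(a)\|$.

\subsection{Groupoids and Haar systems}

Throughout, $\G$ is a locally compact groupoid with unit space $\Go$ and range and source maps $r$ and $s$. As in \cite{Ren}, it is Hausdorff (but see Remark \ref{rmk:nonHausdorff}). Put $\G_x=s^{-1}(x)$. For $E,F\subseteq\G$, let $EF$ be the set of all defined products $\alpha\beta$ with $\alpha\in E$ and $\beta\in F$, and let $E^n=E\cdots E$. Products of compact sets are compact.

We fix a \emph{Haar system} $\lambda=\{\lambda_x\}_{x\in\Go}$. Thus $\lambda_x$ is a Radon measure on $\G$ with support $\G_x$, the map $x\mapsto\int\varphi\,d\lambda_x$ is continuous for $\varphi\in C_c(\G)$, and
\begin{equation}\label{eq:inv}
\int\varphi(\gamma\mu^{-1})\,d\lambda_{s(\mu)}(\gamma)=\int\varphi\,d\lambda_{r(\mu)}
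\end{equation}
for $\mu\in\G$ and Borel $\varphi\geq0$. The norms of $L^1(\G_x,\lambda_x)$ and $L^2(\G_x,\lambda_x)$ are written $\|\cdot\|_1$ and $\|\cdot\|_2$. The axioms have two immediate consequences.
\begin{enumerate}
\item[(H1)] If $W\subseteq\G$ is compact, then $\sup_x\lambda_x(W)<\infty$.
\item[(H2)] Every compact $Y\subseteq\Go$ lies in a compact $V\subseteq\G$ with $\inf_{y\in Y}\lambda_y(V)>0$.
\end{enumerate}
For (H1), take $\varphi\in C_c(\G)$ with $\varphi\geq1_W$; then $x\mapsto\int\varphi\,d\lambda_x$ is continuous with compact support. For (H2), let $V$ be the support of some $\varphi\in C_c(\G)$ with $1_Y\leq\varphi\leq1$; then $y\mapsto\int\varphi\,d\lambda_y$ is continuous and strictly positive on $Y$.

\subsection{Twisted convolution algebras}

We also fix a normalized continuous $2$-cocycle $\sigma\colon\G^{(2)}\to\T$. The $*$-algebra $C_c(\G,\sigma)$ is $C_c(\G)$ with the operations
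\begin{align*}
(ab)(\gamma)&=\int\sigma(\gamma\mu^{-1},\mu)\,a(\gamma\mu^{-1})\,b(\mu)\,d\lambda_{s(\gamma)}(\mu),\\
a^*(\gamma)&=\overline{\sigma(\gamma^{-1},\gamma)\,a(\gamma^{-1})}.
\end{align*}
Write $a_x$ for the restriction of $a$ to $\G_x$. Completing $C_c(\G,\sigma)$ in the norm
\[
\|a\|_I=\sup_{x\in\Go}\max\bigl\{\|a_x\|_1,\|(a^*)_x\|_1\bigr\}
\]
gives the Banach $*$-algebra $L^1(\G,\sigma)$.

For $x\in\Go$, the \emph{regular representation} $L_x$ on $L^2(\G_x,\lambda_x)$ is defined by
\[
(L_x(a)\xi)(\gamma)=\int\sigma(\gamma\mu^{-1},\mu)\,a(\gamma\mu^{-1})\,\xi(\mu)\,d\lambda_x(\mu),
\]
so that $L_x(a)b_x=(ab)_x$ for $a,b\in C_c(\G,\sigma)$. The norm $\|a\|_r=\sup_x\|L_x(a)\|$ is at most $\|a\|_I$, and the corresponding completion is $C^*_r(\G,\sigma)$. We use the same letter for an element of $L^1(\G,\sigma)$ and its image in $C^*_r(\G,\sigma)$, and extend $L_x$ to both algebras. For $a\in L^1(\G,\sigma)$ and $\xi\in C_c(\G_x)$ we have
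\begin{equation}\label{eq:two}
\|L_x(a)\xi\|_1\leq\|a\|_I\|\xi\|_1
\qquad\text{and}\qquad
\|L_x(a)\xi\|_2\leq\|a\|_r\|\xi\|_2 .
\end{equation}
The second inequality holds by definition. The first follows from Fubini's theorem and \eqref{eq:inv} when $a\in C_c(\G,\sigma)$, and passes to $I$-norm limits by Fatou's lemma.

The full algebra $C^*(\G,\sigma)$ is the completion of $C_c(\G,\sigma)$ in the supremum of the seminorms given by its $I$-norm bounded $*$-representations. These are exactly the restrictions of $*$-representations of $L^1(\G,\sigma)$, so $C^*(\G,\sigma)=C^*(L^1(\G,\sigma))$.

\begin{defn}
The pair $(\G,\sigma)$ has the \emph{weak containment property} if the canonical surjection $C^*(\G,\sigma)\to C^*_r(\G,\sigma)$ is injective.
\end{defn}

\section{Real spectrum forces weak containment}\label{sec:main}

We now prove the theorem of Austad and Ortega, whose hypothesis is the following.

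\begin{defn}[\cite{AuOr}]
The groupoid $\G$ is \emph{$\sigma$-quasi-Hermitian} if every self-adjoint $f\in C_c(\G,\sigma)$ has real spectrum in $L^1(\G,\sigma)$.
\end{defn}

The first step is that powers of a compact set grow at most exponentially. This is evident for counting measures. In general we adapt the double counting argument that is familiar for groups (compare \cite{Gui}).

\begin{lemma}\label{lem:growth}
For every compact $U\subseteq\G$ there is $K\geq1$ such that $\lambda_x(U^n)\leq K^n$ for all $x\in\Go$ and $n\geq1$.
\end{lemma}

\begin{proof}
By (H2) there are a compact $V\supseteq r(U)$ and $c>0$ with $\lambda_y(V)\geq c$ for all $y\in r(U)$. Put $W=VUV^{-1}$ and $M=\sup_y\lambda_y(W)$, which is finite by (H1).

Let $\gamma=vu\alpha\in\G_x$, where $v\in V$, $u\in U$ and $\alpha\in U^n$. Each $\mu\in V\alpha$ lies in $VU^n$ and satisfies $\gamma\mu^{-1}\in W$. Therefore
\[
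c\leq\lambda_{r(\alpha)}(V)=\lambda_x(V\alpha)\leq\int_{VU^n}1_W(\gamma\mu^{-1})\,d\lambda_x(\mu).
\]
Integrating over $\gamma\in VU^{n+1}$ and using \eqref{eq:inv} gives $c\,\lambda_x(VU^{n+1})\leq M\lambda_x(VU^n)$. Since $U^n\subseteq VU^n$, we may take $K=\max\{1,\,M/c,\,\sup_x\lambda_x(VU)\}$.
\end{proof}

\begin{prop}\label{prop:radius}
If $f\in C_c(\G,\sigma)$ is self-adjoint and $\Spec_{L^1(\G,\sigma)}(f)\subseteq\R$, then
\[
r_{L^1(\G,\sigma)}(f)=\|f\|_r .
\]
\end{prop}

\begin{proof}
The inequality $\geq$ holds because $\|f^n\|_I\geq\|f^n\|_r=\|f\|_r^n$. For the other one it is enough, by scaling, to assume $\|f\|_r<\pi/2$ and prove $r_{L^1(\G,\sigma)}(f)\leq\pi/2$.

Put $g=\sin f\in L^1(\G,\sigma)$. As $f$ has real spectrum, $r_{L^1(\G,\sigma)}(g)\leq1$. Functional calculus in $C^*_r(\G,\sigma)$ gives $\|g\|_r=\sin\|f\|_r<1$. Fix $\theta\in(0,1)$. Then
\[
D:=\sup_{k\geq1}\|g^k\|_I^{1-\theta}\,\|g\|_r^{\theta k}<\infty,
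\]
since the $k$th root of the $k$th term tends to $r_{L^1(\G,\sigma)}(g)^{1-\theta}\|g\|_r^\theta<1$.

The Taylor coefficients of $\arcsin$ at $0$ are non-negative and add up to $\pi/2$. So for $n\geq1$ and $t\in[-1,1]$ we have
\[
(\arcsin t)^n=\sum_{k\geq1}c_{n,k}\,t^k,\qquad\text{where}\quad c_{n,k}\geq0\quad\text{and}\quad\sum_{k\geq1}c_{n,k}=(\pi/2)^n .
\]
Because $\|f\|_r<\pi/2$, functional calculus yields $f^n=\sum_kc_{n,k}\,g^k$ in $C^*_r(\G,\sigma)$. Letting both sides act on the vector $f_x$, where $x\in\Go$, we get
\begin{equation}\label{eq:expansion}
(f^{n+1})_x=\sum_{k\geq1}c_{n,k}\,L_x(g^k)f_x\qquad\text{in }L^2(\G_x,\lambda_x).
\end{equation}

Let $U$ be a compact set outside which $f$ vanishes, and take $K$ from Lemma \ref{lem:growth}. Then $f^{n+1}$ vanishes outside $U^{n+1}$, and $\lambda_x(U^{n+1})^{1/2}\leq K^n$. By (H1) there is a constant $C$ that bounds $\|f_x\|_1$ and $\|f_x\|_2$ for all $x$. We apply the first inequality of \eqref{eq:two} directly, and the second after Cauchy--Schwarz, to obtain
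\begin{equation}\label{eq:term}
\int_{U^{n+1}}|L_x(g^k)f_x|\,d\lambda_x
\leq C\min\bigl\{\|g^k\|_I,\;K^n\|g\|_r^k\bigr\}
\leq CDK^{\theta n}.
\end{equation}
The last step uses $\min\{A,B\}\leq A^{1-\theta}B^\theta$ for numbers $A,B\geq0$.

Since $U^{n+1}$ has finite measure, the series \eqref{eq:expansion} also converges in $L^1(U^{n+1},\lambda_x)$. We sum the bounds \eqref{eq:term} with weights $c_{n,k}$. As $f^{n+1}$ is self-adjoint, this gives
\[
\|f^{n+1}\|_I=\sup_{x\in\Go}\|(f^{n+1})_x\|_1\leq CD\,K^{\theta n}(\pi/2)^n .
\]
The constants do not depend on $n$, so $r_{L^1(\G,\sigma)}(f)\leq K^\theta\pi/2$. Now let $\theta\to0$.
\end{proof}

\begin{thm}[Austad--Ortega]\label{thm:main}
Suppose that the locally compact groupoid $\G$, with Haar system $\lambda$ and normalized continuous $2$-cocycle $\sigma$, is $\sigma$-quasi-Hermitian. Then the $C^*$-envelope of $L^1(\G,\sigma)$ is $C^*_r(\G,\sigma)$, and $(\G,\sigma)$ has the weak containment property. This applies in particular when $L^1(\G,\sigma)$ is Hermitian.
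\end{thm}

\begin{proof}
Let $\rho$ be a $*$-representation of $L^1(\G,\sigma)$ and let $a\in C_c(\G,\sigma)$. By \eqref{eq:rep} and Proposition \ref{prop:radius} for $f=a^*a$,
\[
\|\rho(a)\|^2\leq r_{L^1(\G,\sigma)}(a^*a)=\|a^*a\|_r=\|a\|_r^2 .
\]
By continuity, $\|\rho(a)\|\leq\|a\|_r$ for all $a\in L^1(\G,\sigma)$. Equality holds for $\rho=\bigoplus_xL_x$, so $\sup_\rho\|\rho(a)\|=\|a\|_r$. Thus $C^*(\G,\sigma)=C^*(L^1(\G,\sigma))=C^*_r(\G,\sigma)$.
\end{proof}

Spectral invariance now follows just as in \cite[Corollary 3.12]{AuOr}.

\begin{corl}
The algebra $L^1(\G,\sigma)$ is Hermitian exactly when each of its elements has the same non-zero spectrum in $L^1(\G,\sigma)$ as in $C^*_r(\G,\sigma)$.
\end{corl}

\begin{proof}
A Hermitian Banach $*$-algebra $\A$ satisfies $\Spec_\A(a)\cup\{0\}=\Spec_{C^*(\A)}(a)\cup\{0\}$ for all $a\in\A$ \cite[Theorem 11.4.1]{Palmer}, and Theorem \ref{thm:main} identifies the envelope. For the converse, self-adjoint elements of a $C^*$-algebra have real spectrum.
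\end{proof}

\begin{rmk}
The bound of Lemma \ref{lem:growth} is also used in the proof of \cite[Proposition 3.10]{AuOr}, where $K$ is chosen as an upper bound for the numbers $\lambda_x(U)$. Such a choice works for counting measures, but it can be too small in general. In the group $\R$, the set $U=[-\frac18,\frac18]$ has measure $\frac14$, while its $n$-fold sum has measure $\frac n4$. This is the reason for the auxiliary set $V$. The value of $K$ plays no role, either there or here.
\end{rmk}

\begin{rmk}\label{rmk:nonHausdorff}
One may allow $\G$ to be only locally Hausdorff, with $\Go$ Hausdorff. As usual, $C_c(\G)$ then means the span of the spaces $C_c(O)$ for open Hausdorff $O\subseteq\G$. The fibres $\G_x$ are still closed and Hausdorff, and products of compact sets are still compact. Properties (H1) and (H2) follow by taking for $\varphi$ a finite sum of non-negative functions from the spaces $C_c(O)$, and for $V$ the union of their compact supports. The proofs in this section then apply unchanged.
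\end{rmk}

\begin{thebibliography}{99}

\bibitem{AuOr} A.~Austad and E.~Ortega, \emph{Groupoids and Hermitian Banach $*$-algebras}, arXiv:2105.14793. Results are numbered as in the arXiv version.

\bibitem{BoCr} F.~F. Bonsall and M.~J. Crabb, \emph{The spectral radius of a Hermitian element of a Banach algebra}, Bull. London Math. Soc. \textbf{2} (1970), 178--180.

\bibitem{Gui} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{Hul} A.~Hulanicki, \emph{On the spectral radius of hermitian elements in group algebras}, Pacific J. Math. \textbf{18} (1966), 277--287.

\bibitem{Om} T.~Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226.

\bibitem{Palma} R.~Palma, \emph{On the growth of Hermitian groups}, arXiv:1305.5852.

\bibitem{Palmer} T.~W. Palmer, \emph{Banach algebras and the general theory of $*$-algebras, Vol.~II}, Cambridge University Press, 2001.

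\bibitem{Ren} J.~Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem{SaWi} E.~Samei and M.~Wiersma, \emph{Quasi-Hermitian locally compact groups are amenable}, Adv. Math. \textbf{359} (2020), 106897; arXiv:1805.07908.

\bibitem{Sin} A.~M. Sinclair, \emph{The norm of a hermitian element in a Banach algebra}, Proc. Amer. Math. Soc. \textbf{28} (1971), 446--450.

\end{thebibliography}

\end{document}
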